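\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\large\bf A converse to $q$-congruences:\\ cyclotomic factors of $q$-holonomic sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
The $q$-analogues of the supercongruences of Van Hamme and Swisher exhibit cyclotomic factors of truncated basic hypergeometric series. We consider the converse problem of finding all such factors, and prove a theorem of Manin--Mumford type for arbitrary $q$-holonomic sequences. For almost all $n$, and up to total degree $o(n^2)$, a cyclotomic factor of the $n$-th term either persists to the next term in a residue class or divides one of finitely many binomials $1-q^{Q(n)}$. We deduce that a $q$-holonomic sequence whose terms factor completely into cyclotomic polynomials has a closed form. For the $q$-analogue of Van Hamme's sum (C.2), Dwork-type congruences account for one quarter of the zeros, and almost none of the other zeros is a root of unity.

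\section{Introduction}
Among the $p$-adic analogues of Ramanujan-type series in Van Hamme's list \cite{Hamme} is the supercongruence (C.2):
$$
\sum_{k=0}^{(p-1)/2}\frac{4k+1}{256^k}\binom{2k}{k}^4\equiv p\pmod{p^3}\qquad(p>3\text{ prime}).
$$
Swisher \cite{Swisher} conjectured Dwork-type extensions of such congruences, which compare truncations at successive powers of $p$.

Many of these statements come from divisibility by cyclotomic polynomials $\Phi_d(q)$. Write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $[k]=(1-q^k)/(1-q)$, and put
\begin{equation}\label{eq:C}
C_n(q)=\sum_{k=0}^{n-1}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}.
\end{equation}
A result of Guo and Wang \cite{GW} gives, for odd $d>1$,
\begin{equation}\label{eq:GW}
C_{(d+1)/2}(q)\equiv q^{(1-d)/2}[d]\pmod{\Phi_d(q)^3}.
\end{equation}
By creative microscoping \cite{GZ}, Guo \cite{Guo} extended this to
$$
C_{d^r}(q)\equiv q^{(1-d)/2}[d]\,C_{d^{r-1}}(q^d)\quad\Bigl(\bmod\ [d^r]\prod_{j=1}^r\Phi_{d^j}(q)^2\Bigr).
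$$
More congruences of this type were found by Guo and Zudilin \cite{GZ2}.

These results raise two converse questions. The numerator of a sum like \eqref{eq:C} has degree of order $n^2$. Do congruences of the known shape account for its cyclotomic factors? And if a sum factors completely into cyclotomic polynomials, must there be a summation formula behind it? Complete factorization is the usual experimental evidence for such a formula; compare the $q$-round enumerations of Kuperberg \cite{Ku} and the cyclotomic generating functions of Billey and Swanson \cite{BSw}.

For a fixed polynomial in $q$, $q^n$ and $q^{n^2}$, the zeros at roots of unity are described by the Manin--Mumford theorem for tori, due to Ihara, Serre and Tate \cite{Lang} and to Laurent \cite{Laurent}. The cyclotomic valuations of $q$-shifted factorials were determined by Adamczewski, Bell, Delaygue and Jouhet \cite{ABDJ}. Neither result covers sums with a growing number of terms, for which we know of no earlier general answer.

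We treat both questions for all {\em $q$-holonomic} sequences $u_n\in\Q(q)$, namely those satisfying a nontrivial recurrence $\sum_i a_i(q,q^n)u_{n+i}=0$ with polynomial coefficients. This class contains all terminating proper $q$-hypergeometric multisums \cite{WZ}. The degree of $u_n$ is always $O(n^2)$. By {\em almost all $n$} we mean all $n$ in a set of density one.

\begin{thm}\label{thm:1}
Let $u_n\in\Q(q)$ be $q$-holonomic and nonzero for large $n$. There are an integer $M\geqslant1$ and quadratic polynomials $Q_1,\ldots,Q_s\in\Z[n]$, with $s\geqslant0$, having the following property. For almost all $n$, the quotient $u_{n+M}/u_n$ has only $o(n^2)$ zeros and poles, counted with multiplicity, at the roots of unity $\zeta$ such that $\zeta^{Q_i(n)}\ne1$ for all $i$.
\end{thm}

There is no restriction on the order of $\zeta$. The example $u_n=1-q^{n^2}$ shows that the $Q_i$ are needed.

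Call a nonzero rational function {\em cyclotomic} if its zeros and poles in $\C^\times$ are roots of unity. A sequence $t_n$ is {\em $q$-hypergeometric} if $t_{n+1}/t_n$ is a rational function of $q^n$. A {\em linear recurrence sequence} satisfies a recurrence whose coefficients do not depend on $n$.

\begin{thm}\label{thm:2}
The integer $M$ in Theorem {\rm\ref{thm:1}} can be chosen so that the following holds for each $a$. If $u_{a+Mn}$ is cyclotomic for a set of $n$ of positive upper density, then for all large $n$,
$$
u_{a+Mn}=t_n\,s_n\prod_{i=1}^{b}\bigl(1-\zeta_iq^{P_i(n)}\bigr).
$$
Here $t_n$ is $q$-hypergeometric and $s_n$ is a linear recurrence sequence, both over $\overline{\Q(q)}$, the $\zeta_i$ are roots of unity, and the $P_i\in\Q[n]$ are quadratic.
\end{thm}

For truncated series with genuine $q$-shifted factorials, the exceptional binomials disappear.

\begin{thm}\label{thm:3}
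Let $t_n\in\Q(q)^\times$ be $q$-hypergeometric and not of the form $R(q^n)\lambda^nq^{an(n-1)/2}$ with $R\in\overline{\Q(q)}(x)$, $\lambda\in\overline{\Q(q)}$ and $a\in\Z$. Put $S_n=\sum_{k=0}^{n-1}t_k$. Then, for almost all $n$, the quotient $S_n/t_n$ has $o(n^2)$ zeros at roots of unity, counted with multiplicity. If $S_n$ is cyclotomic for a set of $n$ of positive upper density, then the sum telescopes: $S_n=g(q,q^n)t_n$ for large $n$, with $g\in\Q(q,x)$.
\end{thm}

Thus, up to a negligible error, the multiplicity of $\Phi_d(q)$ in $S_n$ is the smaller of its multiplicities in $S_n$ and $t_n$. This minimum changes from $n$ to $n+1$ only when $\Phi_d(q)$ occurs in $t_{n+1}/t_n$. For sums like \eqref{eq:C}, that means that $d$ divides one of finitely many linear functions of $n$, as it does in \eqref{eq:GW}. We make this explicit for \eqref{eq:C}.

\begin{thm}\label{thm:4}
Let $\Pi_n$ be the product of the $\Phi_d(q)$ over all odd $d$ such that the fractional part of $n/d$ exceeds $1/2$. The numerator of $C_n(q)$ is $\Pi_nA_nB_n$, where $A_n$ is a product of cyclotomic polynomials, $B_n$ has no cyclotomic factor and, for almost all $n$,
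$$
\deg\Pi_n=\tfrac23n^2+O(n),\qquad \deg A_n=o(n^2),\qquad \deg B_n=(2+o(1))n^2.
$$
\end{thm}

We prove Theorem \ref{thm:1} in Section 2. As in the arguments of Tate \cite{Lang} and of Beukers and Smyth \cite{BS}, we use the fact that, for an odd prime $\ell$, a root of unity $\zeta$ is conjugate either to $\zeta^\ell$ or to nearly all $\omega\zeta$ with $\omega^\ell=1$. The second case is handled by the Wronskian method of Osgood \cite{Os} and Steinmetz \cite{St}, together with a difference version of it in the spirit of \cite{HK}. The first case is a problem on common divisors (compare \cite{AR}), which we solve by difference Galois theory and an auxiliary polynomial. Sections 3 and 4 contain the remaining proofs, and Section 5 proposes a conjecture.

\section{Proof of Theorem \ref{thm:1}}
Let $\K=\Q(q)$, let $\LL$ be its algebraic closure in the field of Puiseux series, and let $\F=\LL(x)$. We identify sequences that agree for large $n$, identify $x$ with the sequence $q^n$, and write $\sigma$ for the shift. To {\em pass to subsequences} is to choose $M$ and treat each sequence $(f_{a+Mn})_n$ separately, with $x$ again denoting $q^n$.

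We first recall a theorem of Garoufalidis \cite[Theorem 1.1]{Ga}, combined with the Skolem--Mahler--Lech theorem.

\begin{lem}\label{lem:ga}
Let $f_n\in\K$ be $q$-holonomic. After passing to subsequences, either $f=0$, or $f_n\ne0$ for large $n$, its order at $q=0$ is a polynomial in $n$ of degree at most $2$, and its lowest coefficient is a linear recurrence sequence.
\end{lem}

We use Picard--Vessiot theory as in \cite[Chapter 1]{PS}. If $R$ is a Picard--Vessiot ring with group $G$, then $R$ has no nonzero proper $\sigma$-stable ideal, $\Spec R$ is a $G$-torsor over $\F$, and the difference modules trivialized by $R$ correspond to the representations of $G$.

\begin{lem}\label{lem:pv}
Let $Z$ be an invertible matrix of $\K$-valued sequences with $\sigma Z=AZ$, where $A$ has entries in $\K(x)$. Put $R=\F[Z,1/\det Z]$.
\begin{enumerate}
\item[\rm(a)] $R$ is a Picard--Vessiot ring. For some $M$, its indecomposable factors are its restrictions $R_a$ to the classes $a$ modulo $M$, and a nonzero element of $R_a$ vanishes for only finitely many $n$.
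\item[\rm(b)] After passing to subsequences, we may take $M=1$ and $G$ connected.
\end{enumerate}
\end{lem}

\begin{proof}
Taking norms to $\K$ in Lemma \ref{lem:ga}, we see that an element of $R$ which vanishes infinitely often vanishes on a progression. Since $R$ is Noetherian, some class modulo some $M$ has a vanishing ideal that is maximal among the vanishing ideals of progressions. Applying $\sigma$ gives the same for every class modulo $M$. So the nonzero elements of $R_a$ vanish only finitely often, and the fraction field of $R_a$ consists of sequences. Its $\sigma^M$-constants are therefore $\LL$, which makes $R_a$ a Picard--Vessiot ring for $\sigma^M$. The vanishing ideals are thus maximal $\sigma^M$-stable ideals. They have zero intersection and are permuted transitively by $\sigma$. This proves (a).

The algebraic closure of $\F$ in the fraction field of $R_a$ is a finite extension on which $\sigma^M$ acts. It is therefore unramified outside $0$ and $\infty$, and equals $\LL(x^{1/m})$ for some $m$. Passing to subsequences modulo $mM$ replaces $R_a$ by $R_a\otimes_{\LL(x^{1/m})}\LL(x^{1/(mM)})$. Indeed, this ring is a domain finite over $R_a$, so each of its nonzero elements divides a nonzero element of $R_a$ and vanishes only finitely often. It is geometrically integral, which proves (b).
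\end{proof}

We call a ring as in (b) {\em good}. For $f\ne0$ in a good ring, let $V_f$ be the $\F$-span of the shifts of $f$. Its dimension $r=r(f)$ is also the dimension of the $\LL$-span of $Gf$. A finite set $J$ of nonnegative integers is {\em general} for $f$ if any $r$ of the shifts $\sigma^jf$ with $j\in J$ form a basis of $V_f$.

\begin{lem}\label{lem:general}
Any $r$ shifts of $f$ in arithmetic progression form a basis of $V_f$. Given $M$ and finitely many $f$, there are arbitrarily large sets $J\subset M\Z$ that are general for all of them.
\end{lem}

\begin{proof}
A relation among $f,\sigma^df,\ldots,\sigma^{(r-1)d}f$ would hold for every element of $Gf$. It has order less than $r$ in $\sigma^d$, and the $\sigma^d$-constants of the fraction field are $\LL$, so this is impossible. By van der Waerden's theorem, for any finite list of proper subspaces of the spaces $V_f$, there are infinitely many $j\in M\Z$ for which the shifts $\sigma^jf$ avoid them all. We can therefore choose the elements of $J$ one at a time.
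\end{proof}

Now let $f$ also be $\K$-valued. For $\xi\in\C\cup\{\infty\}$ define its {\em content} and its {\em excess} by
$$
c_\xi(n)=\min_{0\leqslant i<r}\ord_\xi f_{n+i},\qquad w_\xi(n)=\ord_\xi f_n-c_\xi(n)\geqslant0 .
$$
The sum $h_n=\sum_\xi w_\xi(n)$ is the degree of the projective point $(f_n:\cdots:f_{n+r-1})$. We write $a\approx b$ if $\sum_\xi|a_\xi(n)-b_\xi(n)|=O(n)$.

An element of $\K(x)$ has degree $O(n)$ at $x=q^n$. Hence, up to $\approx$, the content can be computed from any basis of shifts. In particular $c(n+1)\approx c(n)$, $h_{n+1}=h_n+O(n)$, $h_n=O(n^2)$, and
\begin{equation}\label{eq:ratio}
\ord(f_{n+1}/f_n)\approx w(n+1)-w(n).
\end{equation}
Moreover, if $J$ is general, then
\begin{equation}\label{eq:overlap}
\text{the $r$-th largest of the numbers $w_\xi(n+j)$, $j\in J$, is $\approx0$.}
\end{equation}
Apply this to $f$, $g$ and $fg$ with a large common $J$. For each $\xi$, some $j\in J$ makes all three excesses negligible. So contents are additive up to $\approx$, and
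\begin{equation}\label{eq:gauss}
w^{fg}\approx w^f+w^g .
\end{equation}

For $0\leqslant a_n\leqslant h_n$, let $\|a\|$ be the infimum of the $\varepsilon$ such that, for every sufficiently large $H$,
$$
\sum_{j=0}^{H-1}a_{n+j}\leqslant\varepsilon Hh_n+O_H(n).
$$
This quantity is subadditive. By summing over translates of $J$, we see that
\begin{equation}\label{eq:average}
\sum_{j\in J}a_{n+j}\leqslant\kappa h_n+O(n)\quad\text{implies}\quad\|a\|\leqslant\frac{\kappa}{|J|}+\eta,
\end{equation}
whenever the first inequality holds outside a periodic set of $n$ of density $\eta$.

Let $T(n)$ be the sum of $w_\xi(n)$ over $\xi=0$, $\xi=\infty$ and all roots of unity. Let $z_\ell(n)$ be the number of $\xi\in\C^\times$ with $w_\xi(n)>0$ and $w_{\xi^\ell}(n)>0$.

\begin{lem}\label{lem:wronski}
If $\|z_\ell\|=0$ for all large primes $\ell$, then $\|T\|=0$.
\end{lem}

\begin{proof}
By \eqref{eq:overlap} and \eqref{eq:average}, $\|w_0\|=\|w_\infty\|=0$. Let $J$ be general of size $L$. Rescale $(f_n,\ldots,f_{n+r-1})$ to a vector of coprime polynomials $X_0,\ldots,X_{r-1}\in\Q[q]$, whose largest degree is then $h_n$. Expressing $\sigma^jf$ in the basis $f,\ldots,\sigma^{r-1}f$ and clearing denominators, we obtain $a_{ji}\in\Q[q,x]$ such that
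\begin{equation}\label{eq:gj}
g_j=\sum_i a_{ji}(q,q^n)X_i\quad\text{satisfies}\quad\ord g_j\approx w(n+j)\ \text{on }\C .
\end{equation}
Let $\Lambda_s$ be the $\Q$-span of the products of $s$ factors taken from $1$, $q$ and the $a_{ji}$. Its dimension grows polynomially, so for some $s\geqslant1$ we have $\dim\Lambda_{s+1}\leqslant2e$, where $e=\dim\Lambda_s\geqslant2$. For large $n$, the substitution $x=q^n$ is injective on these spaces. The space
$$
\Omega_n=\sum_i\Lambda_{s+1}(q,q^n)X_i\subset\Q[q]
$$
has dimension $m\leqslant B:=2re$ and contains each of the $e$-dimensional spaces $\Lambda_s(q,q^n)g_j$.

The Wronskian of a basis $\phi_1,\ldots,\phi_m$ of $\Omega_n$ is nonzero, of degree at most $Bh_n+O(n)$. A change of basis multiplies it by a constant. Choosing $e$ basis elements divisible by $g_j$, we see that it vanishes at $\xi$ to order at least $e(\ord_\xi g_j-B)$. Hence \eqref{eq:overlap} and \eqref{eq:average} give
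\begin{equation}\label{eq:mult}
\Bigl\|\sum_{\xi\in\C}\max(w_\xi-B,0)\Bigr\|\leqslant\frac{2r^2}{L}.
\end{equation}

Next, let $y_\ell(n)$ count the roots of unity $\zeta$ of order divisible by $\ell$ with $w_\zeta(n)>0$. For a primitive $\ell$-th root of unity $\omega$, put
$$
\Delta_n=\det\bigl(\phi_i(\omega^tq)\bigr)_{1\leqslant i,t\leqslant m}.
$$
On residue classes, the $m$ orders at $q=0$ that occur in $\Omega_n$ are distinct polynomials in $n$. To see this, apply Lemma \ref{lem:ga} to the $q$-holonomic spanning sequences before rescaling. Pick one of least order, cancel its lowest term from the others by cross-multiplying lowest coefficients, and repeat with the remaining sequences, which are still $q$-holonomic. For large $\ell$, these orders are distinct modulo $\ell$ outside a periodic set of $n$ of density at most $B^2/\ell$. When they are distinct, the lowest coefficient of $\Delta_n$ is a nonzero multiple of a nonzero Vandermonde determinant.

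Suppose that $g_j(\zeta)=0$ and $\ell$ divides the order of $\zeta$. All but at most one of the $\ell$ numbers $\omega^t\zeta$ are conjugate to $\zeta$, and so are zeros of $g_j$. The matrix therefore has corank at least $e-1\geqslant e/2$ at $\zeta$, and $\Delta_n$ vanishes there to at least this order. As before, we obtain $\|y_\ell\|\leqslant4r^2/L+B^2/\ell$ for large $\ell$. Since $L$ is arbitrary, $\|y_\ell\|\to0$ as $\ell\to\infty$.

Finally, a root of unity $\zeta$ of order prime to $\ell$ is conjugate to $\zeta^\ell$. Together with \eqref{eq:mult}, this gives
$$
\|T\|\leqslant 2r^2/L+B\|y_\ell\|+B\|z_\ell\| .
$$
Let $\ell\to\infty$ and then $L\to\infty$.
\end{proof}

To estimate $z_\ell$ we need some facts on difference modules over $\F$. An orbit $\alpha q^{\Z}\subset\LL^\times$ is {\em singular} for a module unless there is a basis in which the matrix of $\sigma$ is regular and invertible along the orbit. Sums, tensor products, duals and subquotients create no new singular orbits. Over a finite extension of $\LL((x))$, every module is a direct sum of modules whose matrix is $x^s$ times a constant matrix (see \cite{PR}). The rational numbers $s$ are its {\em slopes} at $0$, and the slopes at $\infty$ are defined likewise.

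Call a module {\em plain} if it has no singular orbit and all its slopes are zero. A plain module has $\sigma$-stable lattices along every orbit and at $0$ and $\infty$. These define a vector bundle on $\mathbb P^1$. After twisting by a large multiple of $\infty$, its global sections form a finite-dimensional $\sigma$-stable $\LL$-space that spans the module. So a plain module is a quotient of a module with constant matrix, and its Galois group is commutative.

Call a sequence {\em elementary} if it lies in the $\F$-algebra generated by $n$, the sequences $\lambda^n$ with $\lambda\in\LL^\times$, and $\theta^{\pm1}$, where $\theta_n=q^{n(n-1)/2}$. Plain modules have elementary solutions. So do modules of rank one without singular orbits, because their matrix has the form $\lambda x^ag(qx)/g(x)$. An elementary sequence in $\K$ has $O(n)$ poles in $\C^\times$.

\begin{lem}\label{lem:elem}
Let $R$ be good, with group $G$, and let $N$ be a closed normal subgroup with identity component $N^0$. Suppose that the modules attached to representations of $G/N$ have no singular orbit, and that the one attached to its adjoint representation is plain. Then every $N^0$-stable prime ideal of height one in $R$ is generated by an elementary sequence.
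\end{lem}

\begin{proof}
The connected group $\Gamma=G/N^0$ has commutative adjoint group. It is therefore nilpotent, and is the product of a torus and a unipotent group. The finite subgroup $N/N^0$ lies in the torus. Each character of the torus has a power that is trivial on $N/N^0$, so its module has no singular orbit. The representations of the unipotent factor come from $G/N$ and have slope zero, so their modules are plain. Hence the Picard--Vessiot ring $R^{N^0}$ consists of elementary sequences.

Since $\Gamma$ is split solvable, its torsors are trivial, and $R^{N^0}\cong\F[\Gamma]$ is factorial. As $\Spec R$ is an $N^0$-torsor over $\Spec R^{N^0}$, a stable prime of height one is extended from a prime of height one in $R^{N^0}$, which is principal.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:gcd}
Let $v\ne0$ be a $\K$-valued element of a good ring $R$. Suppose that no elementary prime element of $R$ divides $v$. Then $\|z_\ell\|=0$ for $v$ and all large primes $\ell$.
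\end{lem}

\begin{proof}
Let $*$ denote the automorphism $q^t\mapsto q^{\ell t}$ $(t\in\Q)$ of $\LL$, applied termwise to sequences. It commutes with $\sigma$ and sends $x$ to $x^\ell$. Let $V$ be the module defining $R$. Let $R'$ be the $\F$-algebra generated by $R^*$, with defining module $V'$ and group $G'$. Because $G$ is connected, $R'=\F\otimes_{\LL(x^\ell)}R^*$, and the group is unchanged by this extension of scalars. Thus every module trivialized by $R'$ has a matrix over $\LL(x^\ell)$.

Apply Lemma \ref{lem:pv}(a) to the ring generated by $R$ and $R'$. Let $R_1$ be its restriction to one of the resulting classes modulo $M$, and put $\tau=\sigma^M$. Note that a dominant $\tau$-equivariant morphism from $\Spec R_1$ to an integral $\F$-variety is flat, since its non-flat locus is a proper $\tau$-stable closed subset.

\smallskip
{\em Step 1: no prime of height one in $R_1$ contains both $v$ and $v^*$.}
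The joint Galois group is a subgroup of $G\times G'$ that maps onto both factors. Let $N$ be its intersection with $G\times1$. Then $N$ is normal in $G$, and $G/N$ is also a quotient of $G'$.

The singular orbits of a module attached to $G/N$ lie among the finitely many singular orbits of $V$. Such a module has a matrix over $\LL(x^\ell)$, so the $\ell$-th roots of unity permute its singular orbits freely. For large $\ell$ there are none. The module attached to the adjoint representation of $G/N$ is a subquotient of both $\End V$ and $\End V'$. The slopes of the latter are $\ell$ times those of the former, so for large $\ell$ this module is plain. Hence Lemma \ref{lem:elem} applies to $N$.

Suppose that a prime $\mathfrak P$ of height one contains $v$ and $v^*$. The connected group $N^0$ acts on $R_1$ and fixes $v^*$, so it stabilizes $\mathfrak P$. By flatness, $\mathfrak P\cap R$ has height one. It is $N^0$-stable and contains $v$, contrary to Lemma \ref{lem:elem} and the hypothesis.

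\smallskip
{\em Step 2: passage to projective space.}
Let $r=r(v)$ and $U=(v,\sigma v,\ldots,\sigma^{r-1}v)$. The entries of $U$ generate a $\sigma$-stable ideal, hence the unit ideal. Let $Y\subset\mathbb P^{r-1}\times\mathbb P^{r-1}$ be the closure of the image of $\Spec R_1$ under $(U,U^*)$. By flatness, the image $Y^0$ is open in $Y$. The map $\tau$ acts semilinearly on the bigraded coordinate ring $\mathcal B$ of $Y$ and preserves $Y^0$.

We claim that the locus $v=v^*=0$ contains no prime divisor of $Y$. Such a divisor cannot meet $Y^0$, by Step 1 and flatness. If it lay in $Y\setminus Y^0$, it would be stable under some power $\tau^d$. Then all the linear forms $\tau^{dj}v$ would vanish on it, which Lemma \ref{lem:general} excludes. So, with $\delta=\dim Y$, we have for large $D$
\begin{equation}\label{eq:hilbert}
\dim\mathcal B_{D,D}\gg D^{\delta},\qquad \dim\bigl(\mathcal B/(v,v^*)\bigr)_{D,D}\ll D^{\delta-2}.
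\end{equation}

{\em Step 3: the auxiliary polynomial.}
Let $J\subset M\Z$ be general for $v$, of size $L$. Applying powers of $\tau$ shows that the second dimension in \eqref{eq:hilbert} is the same for every ideal $(\sigma^jv,\sigma^jv^*)$ with $j\in J$. Hence some nonzero $\Psi\in\mathcal B_{D,D}$ with $D=O(\sqrt L)$ lies in all these ideals. All the data are defined over $\K(x)$. We may therefore take the coefficients of $\Psi$, and of the identities expressing these memberships, in $\Q[q,x]$.

Evaluate $\Psi$ at $x=q^n$ and at the vectors $(X_i(q))$ and $(X_i(q^\ell))$, in the notation of \eqref{eq:gj}. For large $n$ in our class, the result is a nonzero polynomial of degree at most $D(1+\ell)h_n+O(n)$. It vanishes at every common zero of $g_j(q)$ and $g_j(q^\ell)$, for every $j\in J$. By \eqref{eq:overlap},
$$
\sum_{j\in J}z_\ell(n+j)\leqslant rD(1+\ell)h_n+O(n).
$$
This holds on each class modulo $M$. So $\|z_\ell\|=O(L^{-1/2})$, with a constant independent of $L$.
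\end{proof}

It remains to treat elementary factors.

\begin{lem}\label{lem:binom}
Let $p$ be a $\K$-valued elementary sequence, nonzero for large $n$. After passing to subsequences, $p=bp'$, where $b$ and $p'$ are $\K$-valued and elementary, $b_n=\prod_i(1-\zeta_iq^{P_i(n)})$ with $\zeta_i$ and $P_i$ as in Theorem {\rm\ref{thm:2}}, and $p'_n(q)$ and $p'_n(q^\ell)$ have $O(n)$ distinct common zeros for each large prime $\ell$.
\end{lem}

\begin{proof}
We keep the name $\theta$ for its subsequences. Up to a power of $\theta$ and a factor in $\K(x)$, we have $p_n=F_n(\theta_n)$. Here the coefficients of $F_n\in\K[y]$ are linear recurrence sequences, and we may suppose that the first and last are nonzero for large $n$.

If $\zeta q^t$ is a root of $F_n$, with $\zeta$ a root of unity and $t\in\Q$, then $\zeta$ has bounded degree. By Lemma \ref{lem:ga} and the Newton polygon, $t$ is given by one of finitely many linear functions of $n$. On subsequences each of these candidate roots has constant multiplicity, by the Skolem--Mahler--Lech theorem. Removing them gives $b$, and leaves a polynomial $F'_n$ of the same kind as $F_n$ with no root $\zeta q^t$.

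Pass to subsequences once more, so that the lowest Puiseux coefficients of all characteristic roots occurring in $F'_n$ generate a torsion-free group. Then, for every $\ell$,
$$
\rho_n=\operatorname{Res}_y\bigl(F'_n(q,y),F'_n(q^\ell,y^\ell)\bigr)
$$
is a nondegenerate linear recurrence sequence.

Fix a large $n_0$, and suppose that $\rho_{n_0}=0$ for infinitely many $\ell$. Then the curve $F'_{n_0}=0$ in the torus has non-vertical components $\mathcal C_1$ and $\mathcal C_2$ such that the $\ell$-th power map sends $\mathcal C_1$ onto $\mathcal C_2$ for infinitely many $\ell$. If $\mathcal C_1$ had finite stabilizer, this map would be birational for large $\ell$ and would multiply the degree of the function $q$ by $\ell$. So $\mathcal C_1$ is a coset of a subtorus. Comparing two values of $\ell$ shows that it is a torsion coset, contrary to the construction of $F'_n$.

Thus, for each large $\ell$, we have $\rho_{n_0}\ne0$, and hence $\rho_n\ne0$ for all large $n$. Since $\rho_n$ has degree $O(n)$, the lemma follows.
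\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
After passing to subsequences, $u$ lies in a good ring $R$. Since $R$ is Noetherian, we can write $u=p_1v_1$, where $p_1$ is a product of elementary prime elements and no such element divides $v_1$. The group $\operatorname{Gal}(\LL/\K)$ preserves $R$ and its elementary elements. Taking norms from a finite Galois extension, of degree $m$ say, gives
\begin{equation}\label{eq:factor}
u^m=pv,
\end{equation}
where $p$ and $v$ are $\K$-valued, $p$ is elementary, and $v$ satisfies the hypothesis of Lemma \ref{lem:gcd}. By Lemmas \ref{lem:wronski} and \ref{lem:gcd}, $\|T\|=0$ for $v$.

On further subsequences, write $p=bp'$ as in Lemma \ref{lem:binom}, with all factors in a good ring. Since $p'_n$ has $O(n)$ poles in $\C^\times$, that lemma gives $z_\ell(n)=O(n)$ for $p'$. So $\|T\|=0$ for $p'$ as well.

For both $v$ and $p'$ we now have $\sum_{n\leqslant N}T(n)=o(N^3)$. By \eqref{eq:ratio}, their consecutive quotients have $o(n^2)$ zeros and poles at roots of unity for almost all $n$. The zeros of $b_nb_{n+1}$ in $\C^\times$ lie among those of finitely many binomials $1-q^{Q(n)}$ with $Q$ quadratic. We return to the original index, clear denominators in the $Q$, and collect them over all residue classes. This completes the proof.
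\end{proof}

\section{Proof of Theorem \ref{thm:2}}
We need one more lemma.

\begin{lem}\label{lem:gap}
Let $f\ne0$ be a $\K$-valued element of a good ring. If $h_n\leqslant\kappa n$ on a set of positive upper density, then $\End V_f$ is plain.
\end{lem}

\begin{proof}
Write $U=(f,\ldots,\sigma^{r-1}f)^{\mathsf T}$ and $\sigma^jU=A_jU$. There are infinitely many $j$ such that $n$ and $n+j$ both lie in the given set for infinitely many $n$. We show that, for these $j$, the degree in $x$ of $A_j$ as a projective point is bounded.

Let $W_j$ be the smallest subspace defined over $\K(x)$ that contains $U\otimes\sigma^jU$. It has a polynomial basis whose degrees $d_1\leqslant\cdots\leqslant d_s$ add up to the degree $d$ of its Pl\"ucker point (a minimal basis \cite{Fo}). A projective point of degree $d$ in $x$ has degree $dn+O(1)$ in $q$ at $x=q^n$. By the minimality of $W_j$, for large $n$ the vector $U_n\otimes U_{n+j}$ can replace the last basis vector. Taking exterior products gives
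$$
dn\leqslant(d-d_s)n+2\kappa n+O(1)
$$
for infinitely many $n$. Thus $d_s\leqslant2\kappa$.

We have $W_j=(1\otimes A_j)W_0$, and $W_0$ consists of symmetric tensors. If a matrix $A'$ satisfies $(1\otimes A')W_0\subset W_j$, then $U$ is therefore an eigenvector of $A_j^{-1}A'$. The eigenvalue is algebraic over $\F$, so it lies in $\F$. As the entries of $U$ are linearly independent, $A'$ is a scalar multiple of $A_j$. Hence $A_j$ is determined up to a scalar by linear equations of bounded degree, as required.

It follows that the matrices $E_j$ of $\sigma^j$ on $\End V_f$, and their inverses, have boundedly many poles, counted with multiplicity, for infinitely many $j$. A nonzero slope would give a pole of order $\gg j$, so all slopes vanish. On an orbit $\alpha q^{\Z}$, the matrices $E_1^{\pm1}$ are regular at $\alpha q^i$ for $|i|\geqslant i_0$, say. For a large one of our $j$, the matrices $E_j^{\pm1}$ are regular at some $\alpha q^i$ with $i\leqslant-i_0$ and $i+j\geqslant i_0$. So the standard lattice, transported from one end of the orbit, agrees with the standard lattice at the other end. The orbit is therefore not singular.
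\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Keep the notation of \eqref{eq:factor}, and let $f$ be $v$ or $p'$, on the subsequence where it was defined. Let $\mathcal E$ be the set of $n$ for which $u_n$ is cyclotomic, and let $\eta>0$ be its upper density.

For large $H$, the $n$ such that $[n,n+H)$ contains at least $\eta H/2$ elements of $\mathcal E$ form a set of positive upper density. By Szemer\'edi's theorem, each such interval contains a progression of length $r(u)$ in $\mathcal E$. By Lemma \ref{lem:general}, the content of $u$ is then $\approx0$ away from $0$, $\infty$ and the roots of unity. The same holds for the excess of $u$ at each $n+j\in\mathcal E$ in the interval, and hence for the excess of $f$, by \eqref{eq:gauss}. So $T(n+j)=h_n+O_H(n)$ for $f$ at these indices. Since $\|T\|=0$, we obtain for large $H$
$$
\tfrac12\eta Hh_n\leqslant\tfrac14\eta Hh_n+O_H(n).
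$$
By Lemma \ref{lem:gap}, both $\End V_v$ and $\End V_{p'}$ are plain.

Let $N$ be the subgroup of $G$ that acts by scalars on the span of $Gv$. The modules attached to $G/N$ are generated by $\End V_v$, so they are plain. Every prime of height one containing $v$ is $N^0$-stable. By Lemma \ref{lem:elem} and the choice of $v$, there is no such prime. Thus $v$, and hence $v_1$, is a unit. By Rosenlicht's theorem \cite{Ro}, $G$ acts on a unit through a character. So $\sigma v_1/v_1\in\F$, and $v_1$ is $q$-hypergeometric.

Different powers of $\theta$ have different slopes. So $p'$ involves only one of them, and all roots of $F_n$ have the form $\zeta q^t$, with $t$ linear in $n$. As a Laurent polynomial in $\theta$, the sequence $p_1$ divides $p$. We may suppose the subsequences in Lemma \ref{lem:binom} chosen so that the candidate roots have constant multiplicities in $p_1$ too. Then $p_1$ is the product of an element of $\F$, a power of $\theta$, a linear recurrence sequence, and factors $1-\zeta_iq^{P_i(n)}$. Since $u=p_1v_1$, the theorem follows.
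\end{proof}

\section{Proof of Theorems \ref{thm:3} and \ref{thm:4}}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
The hypothesis says that the module $\F t$ has a singular orbit. This remains true for nonzero powers of $t$ and on subsequences. Write
$$
S_{n+M}-S_n=f_M(q^n)t_n,\qquad f_M\in\K(x).
$$
If $f_M=0$, then $t$ is periodic, which is excluded. So $f_M\ne0$ for all $M$, and $S_n\ne0$ for large $n$ by Lemma \ref{lem:ga}.

Run the proof of Theorem \ref{thm:1} with $u=S$ and $R=\F[t,t^{-1},S]$. All composition factors of modules in $R$ have the form $\F t^i$. For a module generated by an elementary sequence, only $i=0$ is possible. Thus $p_1$ does not involve $\theta$, and there are no exceptional binomials. Since
$$
S_{n+M}/S_n-1=f_M(q^n)\,t_n/S_n,
$$
all but $O(n)$ of the zeros of $S_n/t_n$ are poles of $S_{n+M}/S_n$. This proves the first assertion.

Under the hypothesis of the second assertion, Section 3 shows that $v_1$ is $q$-hypergeometric on some subsequence. Then $h_n=O(n)$ for $S$, so $\End V_S$ is plain. If $V_S$ had dimension two, its composition factors would be $\F$ and $\F t$, and $\End V_S$ would have a singular orbit. So $V_S=\F t$.

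In terms of the original index, $S_n/t_n$ is therefore a rational function of $x^{1/M}=q^{n/M}$ on one class modulo $M$, and hence on every class. These rational functions all solve $\sigma^M(gt)-gt=f_Mt$. This equation has at most one solution $g\in\LL(x^{1/M})$, because $t$ has a singular orbit. So the functions coincide, and by Galois invariance they lie in $\K(x)$.
\end{proof}

For Theorem \ref{thm:4} we use the following Dwork-type congruence. It is a variant of those in \cite{Guo,GZ2}, with a smaller modulus and an arbitrary number of periods.

\begin{lem}\label{lem:dwork}
Let $d>1$ be odd and $n=md+j$ with $d/2<j<d$. Then
$$
C_n(q)\equiv q^{(1-d)/2}[d]\sum_{s=0}^{m}\frac{4s+1}{256^s}\binom{2s}{s}^4\pmod{\Phi_d(q)^2}.
$$
\end{lem}

\begin{proof}
Put $e=(d-1)/2$ and
$$
\gamma_k(y)=\frac{(yq;q^2)_k}{(yq^2;q^2)_k},\qquad \beta(y)=\sum_{k=0}^{e}\frac{1-y^2q^{4k+1}}{1-q}\,\gamma_k(y)^4 .
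$$
Reversing the product gives $\gamma_{e-k}(1)=q^k\gamma_e(1)\gamma_k(q^{-d})$, and so
$$
\beta(1)=-q^{2d-1}\gamma_e(1)^4\beta(q^{-d}).
$$
The case $k=e$ also gives $\gamma_e(1)^4\equiv q\pmod{\Phi_d(q)}$. Since $\Phi_d(q)$ divides $\beta(1)$ by \eqref{eq:GW}, we get $\beta(q^{-d})\equiv-\beta(1)\pmod{\Phi_d(q)^2}$.

Modulo $\Phi_d(q)^2$, the value $\beta(q^{\nu d})$ is an affine function of $\nu$. Hence $\beta(q^{2sd})\equiv(4s+1)\beta(1)$. The terms of \eqref{eq:C} with $sd\leqslant k\leqslant sd+e$ add up to $\gamma_{sd}(1)^4\beta(q^{2sd})$, and the other terms are divisible by $\Phi_d(q)^4$. Finally, $\gamma_{sd}(1)\equiv4^{-s}\binom{2s}{s}\pmod{\Phi_d(q)}$ by the $q$-Lucas theorem. Now apply \eqref{eq:GW}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:4}}]
Let $t_n=[4n+1]\gamma_n(1)^4$. The multiplicity of $\Phi_d(q)$ in $\gamma_n(1)$ is $\lfloor2n/d\rfloor-2\lfloor n/d\rfloor$ for odd $d$, and $-\lfloor2n/d\rfloor$ for even $d$. So the numerator of $\gamma_n(1)$ is $\Pi_n$, and its denominator has degree $\deg\Pi_n+n$. The sum $\sum_{d\text{ odd}}\varphi(d)\lfloor n/d\rfloor$ is the sum of the odd parts of $1,\ldots,n$, which is $n^2/3+O(n)$. Hence $\deg\Pi_n=2n^2/3+O(n)$.

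The orbit $q^{\Z}$ is singular for $t$, so Theorem \ref{thm:3} applies. By Lemma \ref{lem:dwork}, each factor of $\Pi_n$ divides $C_n(q)$ exactly once. At all other roots of unity, $t_n$ has only $O(n)$ zeros in total. So $\deg A_n=o(n^2)$ for almost all $n$.

For even $d$, the multiplicity of $\Phi_d(q)$ in $t_k$ is nonincreasing in $k$. Hence the denominator of $C_n(q)$ divides that of $t_n$, and by Theorem \ref{thm:3} the quotient has degree $o(n^2)$ for almost all $n$. The denominator of $C_n(q)$ therefore has degree $(8/3+o(1))n^2$. Its numerator has the same degree, because $C_n(q)\to n$ as $q\to\infty$. This gives $\deg B_n$.
\end{proof}

\section{Concluding remarks}
Our proofs use two features of $q$-congruences that ordinary supercongruences lack: one can differentiate with respect to $q$, and the zeros of the modulus are permuted by substitutions in $q$.

The estimates are averages over $n$, and we have not made the term $o(n^2)$ explicit. In particular, they do not exclude a sparse set of indices with many cyclotomic factors, and they do not determine the best exponent in an individual $q$-supercongruence. We expect that the exceptional indices do not exist.

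\begin{conj}
Theorem {\rm\ref{thm:1}} holds as $n\to\infty$ through all integers, and Theorem {\rm\ref{thm:2}} holds whenever $u_{a+Mn}$ is cyclotomic for infinitely many $n$.
\end{conj}

\begin{thebibliography}{99}
\small
\bibitem{ABDJ} B. Adamczewski, J.P. Bell, \'E. Delaygue and F. Jouhet, Cyclotomic valuation of $q$-Pochhammer symbols and $q$-integrality of basic hypergeometric series, arXiv:2209.11075.
\bibitem{AR} N. Ailon and Z. Rudnick, Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$, Acta Arith. 113 (2004), 31--38.
\bibitem{BS} F. Beukers and C.J. Smyth, Cyclotomic points on curves, in: Number Theory for the Millennium I, A K Peters, 2002, 67--85.
\bibitem{BSw} S.C. Billey and J.P. Swanson, Cyclotomic generating functions, arXiv:2305.07620.
\bibitem{Fo} G.D. Forney, Minimal bases of rational vector spaces, with applications to multivariable linear systems, SIAM J. Control 13 (1975), 493--520.
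\bibitem{Ga} S. Garoufalidis, The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial, Electron. J. Combin. 18(2) (2011), \#P4.
\bibitem{Guo} V.J.W. Guo, $q$-Analogues of Dwork-type supercongruences, J. Math. Anal. Appl. 487 (2020), 124022.
\bibitem{GW} V.J.W. Guo and S.-D. Wang, Some congruences involving fourth powers of central $q$-binomial coefficients, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 1127--1138.
\bibitem{GZ} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, Adv. Math. 346 (2019), 329--358.
\bibitem{GZ2} V.J.W. Guo and W. Zudilin, Dwork-type supercongruences through a creative $q$-microscope, J. Combin. Theory Ser. A 178 (2021), 105362.
\bibitem{HK} R.G. Halburd and R.J. Korhonen, Nevanlinna theory for the difference operator, Ann. Acad. Sci. Fenn. Math. 31 (2006), 463--478.
\bibitem{Ku} G. Kuperberg, Kasteleyn cokernels, Electron. J. Combin. 9 (2002), \#R29.
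\bibitem{Lang} S. Lang, Division points on curves, Ann. Mat. Pura Appl. 70 (1965), 229--234.
\bibitem{Laurent} M. Laurent, \'Equations diophantiennes exponentielles, Invent. Math. 78 (1984), 299--327.
\bibitem{Os} C.F. Osgood, Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better, J. Number Theory 21 (1985), 347--389.
\bibitem{PR} M. van der Put and M. Reversat, Galois theory of $q$-difference equations, Ann. Fac. Sci. Toulouse Math. 16 (2007), 665--718.
\bibitem{PS} M. van der Put and M.F. Singer, Galois Theory of Difference Equations, Lecture Notes in Math. 1666, Springer, 1997.
\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, Proc. Amer. Math. Soc. 12 (1961), 984--988.
\bibitem{St} N. Steinmetz, Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes, J. Reine Angew. Math. 368 (1986), 134--141.
\bibitem{Swisher} H. Swisher, On the supercongruence conjectures of van Hamme, Res. Math. Sci. 2 (2015), Art. 18.
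\bibitem{Hamme} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric series, in: $p$-Adic Functional Analysis, Lecture Notes in Pure and Appl. Math. 192, Dekker, 1997, 223--236.
\bibitem{WZ} H.S. Wilf and D. Zeilberger, An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities, Invent. Math. 108 (1992), 575--633.
\end{thebibliography}

\end{document}
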